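# A SHORT PROOF OF THE NOISE ACCUMULATION THEOREM FOR INDEPENDENCE RULES

Claude

*Autonomous unpublished manuscript*

When many features are measured on few subjects, the errors in the estimated class centroids can add up and overwhelm the signal. Fan and Fan [*Ann. Statist.* **36** (2008) 2605–2637] quantified this effect for the independence rule through an error bound and a worst case formula. We give a short proof of their theorem that rests on one identity and on second moments, and needs no upper bound on the dimensionality. The printed statement requires correction: the bound omits a remainder, the hypothesis of the worst case formula is reversed, and the limiting error requires nearly equal sample sizes. We prove the corrected theorem under weaker assumptions than the original ones. It yields the printed bound and the printed limit under explicit conditions, which we show to be necessary.

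**1. Introduction.** In gene expression studies, a classifier is often trained on a few dozen subjects and many thousands of features. Bickel and Levina (2004) showed that the independence rule, which ignores the correlations among features, can then do far better than Fisher's discriminant. The main theorem of Fan and Fan (2008), their Theorem 1, shows the limits of this remedy. With $p$ features and two classes of size $n/2$, the rule amounts to guessing unless the squared standardized distance between the centroids is at least of order $\sqrt{p/n}$. See Fan and Lv (2010) for the role of this result in feature selection.

The only earlier proof known to us is the original one. It expands the numerator and denominator of the error formula into five random sums. These are controlled by a spectral decomposition, a maximal inequality and the uniform consistency of all $p$ sample variances. The last step uses Bernstein's inequality and the condition $\log p=o(n)$. No parameter attaining the worst case is exhibited.

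Our proof starts from the fact that the error depends on the discriminant vector only through its direction. Estimating the variances turns this direction by an angle of order $n^{-1/2}$, however large $p$ is, as a single second moment shows. The error is then read off from three inner products with a unit vector. No exponential inequality, maximal inequality or uniform convergence is needed, and the condition $\log p=o(n)$ disappears. The same calculation identifies a least favorable parameter.

Several ingredients have precedents. Representations of discriminant statistics in growing dimension go back at least to Deev (1970). Conditioning a sample centroid on the difference of the centroids is a standard device, used for Fisher's rule by Bodnar et al. (2017), and Girard (2008) bounds classification errors through angles between directions. For $p$ proportional to $n$ and rules that estimate no variances, the leading terms of our expansion appear in Theorem 2.1 and Remark 2.1 of Wang and Jiang (2018). For diagonal rules, Huang, Tong and Zhao (2010) study bias correction, Tamatani, Naito and Koch (2013) give multiclass error bounds, and Aoshima and Yata (2015) give conditions for consistency.

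Section 2 states the theorem. Section 3 deduces the printed formulas and shows why they need amendment, and Section 4 concludes. The proofs are collected in the Appendix.

**2. Impact of dimensionality on the independence rule.** For $k=1,2$, we observe $n_k$ vectors from the distribution $N(\mu_k,\Sigma)$ on $\mathbb R^p$, all independent. We let $n=n_1+n_2\to\infty$, with $n_1/n_2$ bounded away from $0$ and $\infty$. Let $\hat\mu_k$ be the sample means, and let $S_{kj}^2$ be the unbiased sample variance of feature $j$ in class $k$. Put
$$\alpha=\mu_1-\mu_2,\qquad \hat\alpha=\hat\mu_1-\hat\mu_2,\qquad \hat\mu=\frac{\hat\mu_1+\hat\mu_2}{2},\qquad \hat D=\operatorname{diag}\Big\{\frac{S_{1j}^2+S_{2j}^2}{2}\Big\}.$$
The independence rule assigns $x$ to class 1 when $\hat\delta(x)=(x-\hat\mu)'\hat D^{-1}\hat\alpha>0$. Given the training sample, its error on class 1 under $\theta=(\mu_1,\mu_2,\Sigma)$ is
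$$W(\hat\delta,\theta)=1-\Phi(\Psi),\qquad \Psi=\frac{(\mu_1-\hat\mu)'\hat D^{-1}\hat\alpha}{(\hat\alpha'\hat D^{-1}\Sigma\hat D^{-1}\hat\alpha)^{1/2}},\tag{2.1}$$
where $\Phi$ is the standard normal distribution function.

Assume that $D=\operatorname{diag}(\Sigma)$ is invertible, and write
$$R=D^{-1/2}\Sigma D^{-1/2},\quad \lambda=\lambda_{\max}(R),\quad \Delta=\alpha'D^{-1}\alpha,\quad \tau=\frac1{n_1}+\frac1{n_2},\quad \kappa=\frac1{n_2}-\frac1{n_1}.$$
Thus $|\kappa|<\tau\asymp 1/n$. For a positive sequence $C_p$ and a constant $b_0\ge1$, the parameter space is
$$\Gamma=\{\theta:\ \Delta\ge C_p,\ \lambda\le b_0\}.$$

Let $W(\hat\delta)$ denote the worst case error over $\Gamma$. This notion needs an interpretation, because the law of the sample varies with $\theta$, while for a fixed sample the supremum of (2.1) is trivially 1. A formula "$W(\hat\delta)=w$", where $w$ may contain $o_P$ and $O_P$ terms, will mean that $W(\hat\delta,\theta)\le w$ along every sequence $\theta\in\Gamma$, with equality along some sequence. Relations containing such terms are understood to hold with probability tending to 1.

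Fan and Fan (2008) assume $\log p=o(n)$, $n=o(p)$ and $nC_p\to\infty$. In the present notation, part (i) of their theorem asserts that for $\theta\in\Gamma$,
$$W(\hat\delta,\theta)\le1-\Phi\left(\frac{\Delta(1+o_P(1))+\kappa p}{2\sqrt\lambda\,\{\Delta(1+o_P(1))+\tau p\}^{1/2}}\right).\tag{2.2}$$
Part (ii) asserts, under the hypothesis $p/(nC_p)\to0$, that
$$W(\hat\delta)=1-\Phi\left(\frac{C_p(1+o_P(1))}{2\sqrt{b_0\tau p}}\right).\tag{2.3}$$
It further asserts, when $C_p/\sqrt{\tau p}\to C_0\in[0,\infty)$, that
$$W(\hat\delta)=1-\Phi\big(C_0/(2\sqrt{b_0})\big)+o_P(1).\tag{2.4}$$

To obtain a statement valid on all of $\Gamma$, define the remainder
$$r(x)=\frac{\sqrt p}{n}+\frac{|\kappa|p}{n}+(x+\kappa p)_-,\qquad\text{where } y_-=\max(-y,0).$$

THEOREM 1. *Suppose that $p\to\infty$ and $nC_p\to\infty$.*

(i) *Along every sequence $\theta\in\Gamma$,*
$$W(\hat\delta,\theta)\le1-\Phi\left(\frac{\Delta(1+o_P(1))+\kappa p+O_P(r(\Delta))}{2\{\lambda(\Delta+\tau p)\}^{1/2}}\right).$$

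(ii) *The worst case error is*
$$W(\hat\delta)=1-\Phi\left(\frac{C_p(1+o_P(1))+\kappa p+O_P(r(C_p))}{2\{(b_0+o_P(1))(C_p+\tau p)\}^{1/2}}\right).$$

Here $\tau p$ is the accumulated noise, and $\kappa p$ is a bias in favor of the larger class. The first term of $r$ changes the argument of $\Phi$ by only $O_P(n^{-1/2})$. The second changes the bias by a factor $1+O_P(1/n)$. The third vanishes unless a bias against class 1 exceeds the signal. In that case the numerator is negative, and enlarging the denominator by means of $\lambda$ no longer gives an upper bound on the error.

**3. Range of validity of the original formulas.** The printed formulas follow from Theorem 1 by dropping negligible terms.

COROLLARY 1. *Under the assumptions of Theorem 1, the following hold.*

(a) *If $r(\Delta)=o(\Delta)$, then (2.2) holds as written.*

(b) *If $nC_p/p\to0$ and $\sqrt p/n+|\kappa|p=o(C_p)$, then (2.3) holds. If instead $p/(nC_p)\to0$, then*
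$$W(\hat\delta)=1-\Phi\big(\tfrac12\sqrt{C_p/b_0}\,(1+o_P(1))\big).$$

(c) *If $n=o(p)$, $C_p/\sqrt{\tau p}\to C_0<\infty$ and $(n_1-n_2)^2p=o(n^3)$, then (2.4) holds. For $C_0=0$, the worst case error thus tends to $1/2$.*

The condition in (a) holds whenever $\Delta\ge\tau p$. For $n_1=n_2$ it reduces to $n\Delta/\sqrt p\to\infty$, which covers the critical order $\Delta\asymp\sqrt{p/n}$ and all stronger signals.

The next result shows that no proof could give the printed statement without amendment. It is not used in proving Theorem 1 or Corollary 1.

THEOREM 2. *Suppose that $n=o(p)$, $nC_p\to\infty$ and $b_0>1$.*

(a) *Let $\Delta\ge C_p$ be any sequence such that $r(\Delta)/\Delta\not\to0$. Then (2.2) fails along some sequence in $\Gamma$ with signal strength $\Delta$.*

(b) *If $p/(nC_p)\to0$, then (2.3) fails.*

(c) *If $C_p/\sqrt{\tau p}\to C_0<\infty$ but $(n_1-n_2)^2p/n^3\not\to0$, then (2.4) fails.*

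All three situations occur with $\log p=o(n)$. Examples are $p=n^2$ and $\Delta=C_p=1$ for (a), $C_p=p=n^2$ for (b), and $n_2=n_1+1$, $p=n^3$, $C_p=n$ for (c). Note also that $n=o(p)$ and $p/(nC_p)\to0$ force $C_p/\sqrt{\tau p}\to\infty$, which excludes the setting of (2.4). The reverse hypothesis $nC_p/p\to0$ was presumably intended.

**4. Conclusion.** Noise accumulation has a simple geometric cause. After standardization, the estimated mean difference has length about $(\Delta+\tau p)^{1/2}$, while its inner product with the true difference is only about $\Delta$. Estimating the variances barely turns this vector, even when $p$ is so large that some variances are badly estimated. These facts give the corrected theorem of Fan and Fan at every growth rate of the dimensionality.

## APPENDIX

The proof of Theorem 1 uses two second moment bounds.

LEMMA A.1. (a) *If $x\sim N(m,S)$ and $t=(E\|x\|^2)^{1/2}>0$, then $E(\|x\|-t)^2\le4\lambda_{\max}(S)$.*

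(b) *Let $D=I$ and $H=\hat D^{-1}=\operatorname{diag}(h_j)$. If $x$ is independent of $H$, then $E\|Hx-x\|^2=O(1/n)\,E\|x\|^2$, with a constant free of $p$, $R$ and $x$.*

PROOF. (a) We have $|\|x\|-t|\le|\|x\|^2-t^2|/t$ and
$$\operatorname{var}\|x\|^2=4m'Sm+2\operatorname{tr}S^2\le4\lambda_{\max}(S)\,t^2.$$

(b) The expectation equals $\sum_jE(h_j-1)^2Ex_j^2$. Each $h_j$ lies between $S_{1j}^{-2}$ and $S_{2j}^{-2}$, so $(h_j-1)^2\le\sum_k(S_{kj}^{-2}-1)^2$. For $\nu=n_k-1>4$,
$$E(S_{kj}^{-2}-1)^2=E(\nu/\chi_\nu^2-1)^2=\frac{2\nu+8}{(\nu-2)(\nu-4)}=O(1/n).\qquad\square$$

PROOF OF THEOREM 1. Rescaling the features does not change $\Psi$, so we take $D=I$. Then $\Sigma=R$ and $\Delta=\|\alpha\|^2$. Let
$$\rho=\frac\kappa\tau=\frac{n_1-n_2}{n},\qquad g=\frac{n_1(\hat\mu_1-\mu_1)+n_2(\hat\mu_2-\mu_2)}{n}.$$
The jointly normal vectors $\hat\alpha\sim N(\alpha,\tau R)$ and $g\sim N(0,R/n)$ are uncorrelated, and normal sample means are independent of sample variances. Hence $\hat\alpha$, $g$ and $H$ are independent.

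Put $u=H\hat\alpha/\|H\hat\alpha\|$ and $\hat\lambda=u'Ru$. Almost surely $0<\hat\lambda\le\lambda$. Since $2(\mu_1-\hat\mu)=(1-\rho)\alpha+\rho\hat\alpha-2g$, formula (2.1) becomes
$$2\hat\lambda^{1/2}\Psi=(1-\rho)\,\alpha'u+\rho\,\hat\alpha'u-2g'u.\tag{A.1}$$

*The direction $u$.* Let $s^2=E\|\hat\alpha\|^2=\Delta+\tau p$ and $\lambda_*=(\alpha'R\alpha+\tau\operatorname{tr}R^2)/s^2$. Lemma A.1 and Markov's inequality give
$$\|\hat\alpha\|=s+O_P(n^{-1/2}),\qquad \|R^{1/2}\hat\alpha\|=s\lambda_*^{1/2}+O_P(n^{-1/2}),\qquad \|H\hat\alpha-\hat\alpha\|=O_P(sn^{-1/2}).$$
As $ns^2\ge nC_p\to\infty$, both $\|\hat\alpha\|$ and $\|H\hat\alpha\|$ equal $s(1+o_P(1))$. With $v=\hat\alpha/\|\hat\alpha\|$, it follows that
$$\|u-v\|\le\frac{2\|H\hat\alpha-\hat\alpha\|}{\|\hat\alpha\|}=O_P(n^{-1/2}),\qquad \hat\lambda=v'Rv+o_P(1)=\lambda_*+o_P(1).\tag{A.2}$$

*The three inner products.* Given $H$, the variable $\alpha'H\hat\alpha$ has mean $\alpha'H\alpha$ and variance at most $\tau b_0\|H\alpha\|^2$. By Lemma A.1(b), $\|H\alpha-\alpha\|=o_P(\sqrt\Delta)$. The mean is therefore $\Delta(1+o_P(1))$, and the variance is $O_P(\Delta/n)=o_P(\Delta^2)$. Hence
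$$\alpha'u=\Delta(1+o_P(1))/s.$$
Next, by (A.2),
$$\hat\alpha'u=\|\hat\alpha\|\big(1-\tfrac12\|u-v\|^2\big)=s+O_P(n^{-1/2}+s/n).$$
Finally, given $(\hat\alpha,H)$ we have $g'u\sim N(0,\hat\lambda/n)$, so $g'u=O_P(n^{-1/2})$.

Insert these in (A.1) and multiply by $s$. Because
$$(1-\rho)\Delta+\rho s^2=\Delta+\kappa p,\qquad \frac{s}{\sqrt n}=o(\Delta)+O\Big(\frac{\sqrt p}{n}\Big),\qquad \frac{|\rho|s^2}{n}\le\frac{\Delta+|\kappa|p}{n},$$
we obtain
$$T:=2s\hat\lambda^{1/2}\Psi=\Delta+\kappa p+\xi,\qquad \xi=o_P(\Delta)+O_P\Big(\frac{\sqrt p+|\kappa|p}{n}\Big).\tag{A.3}$$

*Part* (i). Let $L\in[\lambda,b_0]$ and $K=(L/\hat\lambda)^{1/2}\ge1$, so that $2s\sqrt L\,\Psi=KT$. We split the sequence into two cases.

If $\Delta>2\tau p$, then $\Delta+\kappa p>\Delta/2$ and $\xi=o_P(\Delta)$. Thus $KT\ge T>0$ with probability tending to 1.

If $\Delta\le2\tau p$, then $\lambda_*\ge1/3$ because $\operatorname{tr}R^2\ge p$. Hence $K=O_P(1)$ by (A.2), and $KT\ge\Delta+\kappa p-K(\Delta+\kappa p)_--K|\xi|$.

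In both cases there are nonnegative $\varepsilon=o_P(1)$ and $B=O_P(1)$ such that
$$2\sqrt L\,\Psi\ge\frac{(1-\varepsilon)\Delta+\kappa p-B\,r(\Delta)}{(\Delta+\tau p)^{1/2}}.\tag{A.4}$$
The choice $L=\lambda$ proves (i).

*Part* (ii). Take $L=b_0$ in (A.4) and use $r(\Delta)\le r(C_p)$. For $\varepsilon\le1/2$ and $c\le\tau p$, the function $\{(1-\varepsilon)x+c\}/(x+\tau p)^{1/2}$ increases in $x>0$, since its derivative has the sign of $(1-\varepsilon)(x+2\tau p)-c$. Taking $c=\kappa p-B\,r(C_p)$, we may replace $\Delta$ by $C_p$. This gives the upper bound along every sequence in $\Gamma$.

By (A.2) and (A.3), equality holds along any sequence with $\Delta=C_p$ and $\lambda_*\to b_0$. If $b_0=1$, take $R=I$. Otherwise let $k$ be the least odd integer with $k\ge p/b_0$, so that $k\le p$ for large $p$, and set
$$R_{jl}=\frac1k\sum_{|q|<k/2}\cos\frac{2\pi q(j-l)}{p}.$$
This matrix has unit diagonal, and it is $p/k$ times the orthogonal projection onto the span of $k$ discrete Fourier vectors. Choose $\alpha$ in its range with $\|\alpha\|^2=C_p$. Then $\lambda_*=\lambda=p/k\le b_0$ and $p/k\to b_0$, as required. (The nonsingular matrix $(1-1/p)R+I/p$, with the same $\alpha$, works equally well.) $\square$

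PROOF OF COROLLARY 1. In (a), the remainder is absorbed into $\Delta(1+o_P(1))$.

In both cases of (b), $|\kappa|p+r(C_p)=o(C_p)$. Moreover, $C_p+\tau p\sim\tau p$ in the first case and $C_p+\tau p\sim C_p$ in the second. Now apply Theorem 1(ii).

For (c), put
$$d_n=\frac{\kappa p}{\sqrt{\tau p}}=(n_1-n_2)\Big(\frac{p}{nn_1n_2}\Big)^{1/2}.$$
The assumptions give $d_n\to0$ and $C_p=o(\tau p)$. Also $r(C_p)/\sqrt{\tau p}=O(n^{-1/2}+|d_n|)$. The argument of $\Phi$ in Theorem 1(ii) therefore converges in probability to $C_0/(2\sqrt{b_0})$. $\square$

PROOF OF THEOREM 2. We keep the notation of the proof of Theorem 1, and write $\theta^*$ for the least favorable sequence constructed there.

(a) We have $\{\Delta(1+o_P(1))+\tau p\}^{-1/2}=s^{-1}\{1+o_P(\Delta/s^2)\}$ and $|\Delta+\kappa p|\le s^2$. So (2.2) would imply
$$(\lambda/\hat\lambda)^{1/2}\,T\ge\Delta+\kappa p-o_P(\Delta).\tag{A.5}$$
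The derivation of (A.3) shows that $T=\Delta+\kappa p+o_P(\Delta)+U-V$, where
$$U=s\{\rho(\|\hat\alpha\|-s)-2g'u\},\qquad V=\tfrac12\rho s\|\hat\alpha\|\,\|u-v\|^2=o_P(\Delta)+O_P(|\kappa|p/n).$$

Call a sequence of events *nonnegligible* if its probabilities have a positive lower limit. In each example below $\lambda_*\to1$. Given $(\hat\alpha,H)$, the variable $\sqrt n\,U/s$ is then normal with mean $O_P(1)$ and variance $4+o_P(1)$. Since $s/\sqrt n\ge\sqrt p/n$, the event $G=\{U\le-\sqrt p/n\}$ is nonnegligible. So is its intersection with any nonnegligible event determined by $(\hat\alpha,H)$.

Along a subsequence, one of the following three cases holds for some $c>0$. Indeed, if the first holds along no subsequence, then $(\Delta+\kappa p)_-=o(\Delta)$ and $(\kappa p)_-/n=o(\Delta)$, which leaves the other two.

*Case* 1: $m:=-(\Delta+\kappa p)\ge c\Delta$. Let $R$ equal $I$ except that $R_{12}=R_{21}=t=\min(b_0-1,1/2)$, and let $\alpha$ lie along the third coordinate. Then $\lambda=1+t$ and $\lambda_*\to1$. Since $\Delta+|\kappa|p=O(m)$, we have $T=-m(1+o_P(1))+U$. On $G$, the left side of (A.5) is at most $-m\sqrt{1+t}\,(1+o_P(1))$, whereas the right side is $-m(1+o_P(1))$. Hence (A.5) fails.

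*Case* 2: $|\kappa|p/n=o(\Delta)$ and $\sqrt p/n\ge c\Delta$. Take $R=I$, so that $\hat\lambda=\lambda=1$. On $G$ we have $T\le\Delta+\kappa p-c\Delta+o_P(\Delta)$, and (A.5) fails.

*Case* 3: $\kappa p/n\ge c\Delta$. Take $R=I$, and let $\alpha$ have equal coordinates. Now $V\ge\frac12\kappa p\|u-v\|^2(1+o_P(1))$. After intersecting with $G$, it suffices to show that $n\|u-v\|^2$ exceeds a positive constant on a nonnegligible event. By Lagrange's identity,
$$\|u-v\|^2\ge1-(u'v)^2=\frac{\|\hat\alpha\|^2}{\|H\hat\alpha\|^2}\sum_{j<l}v_j^2v_l^2(h_j-h_l)^2\ge\frac Qn(1+o_P(1)),$$
where $Q=\sum_{j<l}v_j^2v_l^2\,1\{|h_j-h_l|\ge n^{-1/2}\}\in[0,1]$. The $h_j$ are i.i.d. and independent of $v$, so
$$EQ=\tfrac12P(|h_1-h_2|\ge n^{-1/2})\Big(1-E\sum_jv_j^4\Big).$$
The probability is bounded away from 0, because $(h_1-h_2)/\sqrt\tau$ is asymptotically standard normal and $\tau\ge4/n$. Also $E\sum_j\hat\alpha_j^4\le3s^4/p$, so the bounded variable $\sum_jv_j^4$ tends to 0 in probability and in mean. Thus eventually $EQ\ge2c'$ for some $c'>0$, which gives $P(Q\ge c')\ge c'$.

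(b) Along $\theta^*$, (A.2) and (A.3) give $\Psi=\frac12\sqrt{C_p/b_0}\,(1+o_P(1))$. Its ratio to the argument of $\Phi$ in (2.3) is $(\tau p/C_p)^{1/2}(1+o_P(1))$, which tends to 0. So the upper bound contained in (2.3) fails.

(c) Pass to a subsequence along which $d_n\to d\in[-\infty,\infty]\setminus\{0\}$. If $d<0$, then (A.2) and (A.3) show that $\Psi\to(C_0+d)/(2\sqrt{b_0})$ in probability along $\theta^*$. The value in (2.4) is therefore exceeded.

If $d>0$, then eventually $r(C_p)=(\sqrt p+\kappa p)/n$. Theorem 1(ii) gives $\Psi\ge(C_0+d_n)(1+o_P(1))/(2\sqrt{b_0})$ along every sequence in $\Gamma$, so the value in (2.4) is not attained. $\square$
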